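\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[inline]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rk}{rk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title{Ringel's genus formula in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Ringel, the graph $K_{m,n}$ embeds into the sphere with $g$ handles if and only if $g\ge(m-2)(n-2)/4$.
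We prove a higher-dimensional version: \emph{the join of $k+1$ finite sets of sizes $n_1,\dots,n_{k+1}$ embeds into the connected sum of $g$ copies of $S^k\times S^k$ if and only if}
$$g\ge(n_1-2)\cdots(n_{k+1}-2)/2^{k+1}.$$
This is proved for every $k$ when the right-hand side is an integer, and for every $k\ne2$ when all the sizes are large.
In the same range we find the least middle Betti number of a $2k$-manifold containing the join.
The embeddings come from integer matrices of low rank, and the matrices come from tilings of a cube by its faces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}\label{s:intr}

\subsection*{Main result}

Ringel \cite{Ri65, Ri65n} proved that for $m,n\ge3$ the orientable genus and the non-orientable genus of $K_{m,n}$ are
\[
\left\lceil\frac{(m-2)(n-2)}4\right\rceil\qquad\text{and}\qquad\left\lceil\frac{(m-2)(n-2)}2\right\rceil .
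\]
We extend both formulas to $k$-dimensional complexes in $2k$-dimensional manifolds. Denote by
\begin{itemize}[nosep]
\item $[i,j]$ the set $\{i,i+1,\dots,j\}$, and $[n]:=[1,n]$;
\item $[n_1]*\dots*[n_{k+1}]$ the join of $k+1$ finite sets, called its \emph{parts};
\item $[n]^{*k+1}$ such a join with all parts of size $n$;
\item $S_g^{2k}$ the connected sum of $g$ copies of $S^k\times S^k$, where $S^{2k}_0:=S^{2k}$.
\end{itemize}

\smallskip
\emph{Notation and conventions.}
Manifolds are compact and piecewise linear (PL), and are allowed to have boundary. Embeddings are PL.
We put $\beta_k(M):=\dim H_k(M;\Z_2)$. Throughout, $k\ge1$, all $n_i\ge2$,
\[
K:=[n_1]*\dots*[n_{k+1}]\qquad\text{and}\qquad w:=\frac{(n_1-2)\cdots(n_{k+1}-2)}{2^{k+1}} .
\]
A $k$-face of $K$ is a sequence $\sigma=(\sigma_1,\dots,\sigma_{k+1})$ with $\sigma_i\in[n_i]$. It is oriented by the order of the parts.
Two $k$-faces $\sigma,\tau$ are \emph{disjoint} if $\sigma_i\ne\tau_i$ for all $i$.
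`Large' means `larger than a certain number depending only on $k$'.

\begin{theorem}[Joinpower]\label{t:power}
Suppose that $n$ is even, or that $k\ne2$ and $n$ is large. Then
\[
[n]^{*k+1}\ \text{embeds into}\ S_g^{2k}\quad\Longleftrightarrow\quad g\ge\Bigl(\frac{n-2}2\Bigr)^{k+1}.
\]
\end{theorem}

This is a particular case of the following result.

\begin{theorem}[Join]\label{t:join}
Suppose that $w$ is an integer, or that $k\ne2$ and all $n_i$ are large.

\textup{(a)} The complex $K$ embeds into $S_g^{2k}$ if and only if $g\ge w$.

\textup{(b)} The least value of $\beta_k(M)$ over all $2k$-manifolds $M$ into which $K$ embeds is
\[
\lceil2w\rceil\quad\text{if } k\in\{1,2,4,8\},\qquad\qquad 2\lceil w\rceil\quad\text{otherwise}.
\]
\end{theorem}

The question of how complicated a $2k$-manifold containing a given $k$-complex must be goes back to K\"uhnel \cite{Ku94}. He conjectured a Heawood type inequality for the $k$-skeleton of a simplex.
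Linear estimates were obtained in \cite{GMP, PT19}.
Dzhenzher and Skopenkov \cite{DS22} improved them by passing to joinpowers. They proved that $\beta_k(M)\ge(n-3)^2/2^k$ if $[n]^{*k+1}$ embeds into $M$ and $n\ge4$; for $k=1$ see also \cite{FK19}.
Skopenkov and Styrt \cite{SS23} reduced the mod~$2$ problem for joins to linear algebra and conjectured a lower estimate of order $n^{k+1}$.
Lower estimates via face rings are studied by Adiprasito \cite{Ad18} and by Adiprasito and Hakavuori \cite{AH26}. The latter paper includes a crossing inequality for $k$-complexes in $2k$-manifolds.

Theorem~\ref{t:join} gives the exact value of the quantity estimated in \cite{DS22}.
\emph{Our contribution is the `if' part}, that is, embeddings in which not a single handle is superfluous.
For $k>1$ we are not aware of earlier exact values for joins beyond small cases.
One such case is $[4]^{*k+1}\subset S^k\times S^k$, which can be read off from \cite{KN12}.

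\begin{conjecture}\label{c:all}
Both conclusions of Theorem~\ref{t:join} hold for all $k$ and all $n_i\ge2$.
\end{conjecture}

\begin{remark}[What is not proved]
When $w$ is not an integer, we leave open the case of small parts and the case $k=2$.
For $k=2$ and large parts our algebraic result (Theorem~\ref{t:low}) still holds, but the Whitney trick is not available.
We also do not decide whether K\"uhnel's bound for skeleta of simplices is attained infinitely often for some $k>1$.
\end{remark}

\subsection*{Topological and linear algebraic parts}

Theorem~\ref{t:join} is assembled from four independent statements. The main one is Theorem~\ref{t:low}.

\begin{theorem}[Lower Estimate; proved in \S\ref{s:lower}]\label{t:lower}
If $K$ embeds into a $2k$-manifold $M$, then $\beta_k(M)\ge2w$.
If in addition $k\notin\{1,2,4,8\}$, then $\beta_k(M)\ge2\lceil w\rceil$.
\end{theorem}

An integer $n\times n$ matrix is called \textbf{\emph{negligible}} if it is the sum of a diagonal matrix, a matrix with constant rows, and a matrix with constant columns.
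Now consider integer matrices whose rows and columns correspond to the $k$-faces of $K$.
Such a matrix is called \textbf{\emph{negligible}} if it is a sum of tensor products $A_1\otimes\dots\otimes A_{k+1}$, each having at least one negligible factor.
In both cases we write $A\approx A'$ if $A-A'$ is negligible. Denote
\begin{itemize}[nosep]
\item by $U_n$ the $n\times n$ matrix with $U_n(u,v)=1$ for $u<v$ and zeros elsewhere;
\item $U:=U_{n_1}\otimes\dots\otimes U_{n_{k+1}}$;
\item $\widehat A:=A+(-1)^kA^T$;
\item by $\varphi\otimes\psi$ the matrix with entries $\varphi(\sigma)\psi(\tau)$.
\end{itemize}

\begin{lemma}[Realization; proved in \S\ref{s:real}]\label{l:real}
Let $k\ge3$, let $M$ be a closed $(k-1)$-connected $2k$-manifold, and let $A\approx U$.
Suppose that there are classes $y_\sigma\in H_k(M;\Z)$ with intersection numbers $y_\sigma\cdot y_\tau=\widehat A(\sigma,\tau)$ for all disjoint $k$-faces $\sigma,\tau$.
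Then $K$ embeds into $M$.
\end{lemma}

\begin{theorem}[Low Rank; proved in \S\S\ref{s:low}--\ref{s:pack}]\label{t:low}
Let $k\ge2$. Suppose that $w$ is an integer or that all $n_i$ are large, and put $g:=\lceil w\rceil$.
Then there are a matrix $A\approx U$ and integer functions $\varphi_j,\psi_j$, $j\in[g]$, on the $k$-faces such that
\[
\widehat A(\sigma,\tau)=\sum_{j=1}^g\Bigl(\varphi_j(\sigma)\psi_j(\tau)+(-1)^k\psi_j(\sigma)\varphi_j(\tau)\Bigr)\quad\text{for all disjoint }\sigma,\tau .
\]
If $g-w\ge1/2$, we may also require that $\varphi_g\otimes\varphi_g$ and $\psi_g\otimes\psi_g$ vanish on all disjoint pairs.
\end{theorem}

\begin{lemma}[Dimension Four; proved in \S\ref{s:real}]\label{l:four}
If $k=2$ and $w$ is an integer, then $K$ embeds into $S^4_w$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:join}]
Since $\beta_k(S_g^{2k})=2g$, all the required lower estimates follow from Theorem~\ref{t:lower}.
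The embeddings for $k=1$ are Ringel's, and those for $k=2$ are given by Lemma~\ref{l:four}.

Let $k\ge3$ and $g:=\lceil w\rceil$. Let $\xi_j,\eta_j$, $j\in[g]$, be the standard basis of $H_k(S_g^{2k};\Z)$, with $\xi_j\cdot\eta_j=1$. Take the functions from Theorem~\ref{t:low} and put
\[
y_\sigma:=\sum_{j=1}^g\bigl(\varphi_j(\sigma)\xi_j+\psi_j(\sigma)\eta_j\bigr).
\]
By Lemma~\ref{l:real}, $K$ embeds into $S_g^{2k}$. This proves (a).

It also proves (b), unless $k\in\{4,8\}$ and $g-w\ge1/2$. In that case $\lceil2w\rceil=2g-1$.
Replace the last copy of $S^k\times S^k$ by the quaternionic or the octonionic projective plane, whose $k$-th homology has a generator $\zeta$ with $\zeta\cdot\zeta=1$.
Replace the last summand of $y_\sigma$ by $(\varphi_g(\sigma)+\psi_g(\sigma))\zeta$.
By the last sentence of Theorem~\ref{t:low}, the numbers $y_\sigma\cdot y_\tau$ for disjoint $\sigma,\tau$ do not change. So Lemma~\ref{l:real} applies again.
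\end{proof}

\section{Idea of proof and corollaries}\label{s:idea}

\begin{remark}[Idea of proof]
Up to a negligible matrix, $U_n$ has rank at most $(n-2)/2$ for even $n$. Tensor products then settle the case of even parts.

For odd $n$ there is one more summand of rank one, and it should be paid for at half price.
This summand has a single non-zero entry, which can be placed either at $(n,n-1)$ or at $(n-1,n)$.
Two summands of the tensor product with opposite placements in some part can share a handle, because their cross terms involve only faces with a common vertex.
More generally, we encode each summand by a face of a cube, and pairwise disjoint faces share a handle.
The total measure of the faces is exactly $w$.

So we have to pack the faces into $\lceil w\rceil$ cubes, although the free space may be as small as one vertex.
The main difficulty is that the placements cannot be chosen independently. The hardest case is when all the parts are odd.
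\end{remark}

\begin{remark}[Relation to known proofs]
(a) The lower estimate starts from the Embedding Lemma of \cite{DS22}.
It then uses anisotropy in characteristic~$2$, an idea of Papadakis and Petrotou \cite{PP20} which is connected to the van Kampen obstruction in \cite{AH26}.
We include a short proof for completeness and claim no priority for this estimate.

(b) Lemma~\ref{l:real} specializes the embeddability criterion of Pat\'ak and Tancer \cite{PT19}.
The use of tensor products is analogous to the submultiplicativity of crossing numbers under joins, see \cite{Me22} and \cite[\S1.2]{HNS}.

(c) Lemma~\ref{l:four} combines multisections \cite{GK16, IN20} with a four-dimensional form of Bouchet's diamond sum \cite{Bo78}.
\end{remark}

\begin{remark}[Corollaries]
(a) \emph{For $k\ne2$ and large $g$, the largest $n$ such that $[n]^{*k+1}$ embeds into $S^{2k}_g$ is $\lfloor2+2g^{1/(k+1)}\rfloor$.} This follows from Theorems~\ref{t:power} and~\ref{t:lower}.

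(b) A map is an \emph{almost embedding} if disjoint faces have disjoint images.
The proof of Theorem~\ref{t:lower} uses only this property, and the result of \cite{DS22} applied there holds for such maps \cite[Remark~2.1]{DS22}.
Hence Theorem~\ref{t:join} is also true for almost embeddings and for topological embeddings.
\end{remark}

\section{Proof of Theorem~\ref{t:lower} (Lower Estimate)}\label{s:lower}

We may assume that all $n_i\ge3$. Let $V_i\subset\Z_2^{n_i}$ consist of the vectors with zero sum of coordinates. Then $H_k(K;\Z_2)=\bigotimes_iV_i$.
Take an embedding $f\colon K\to M$. Let $B(x,y)$ be the mod~$2$ intersection number of $f_*x$ and $f_*y$.
Then $B$ is symmetric and $\rk B\le\beta_k(M)$.
The form $B$ does not change when $M$ is replaced by its double, so in estimating $\rk B$ we may assume that $M$ is closed.

Regard $B$ also as a linear function on $\bigotimes_i(V_i\otimes V_i)$.
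Let $Z_i\subset V_i\otimes V_i$ consist of the matrices with zero diagonal.
For a $3$-element set $X_i\subset[n_i]$ let $h_i$ be the sum of $e_u\otimes e_v$ over all distinct $u,v\in X_i$.
We use two properties.

\smallskip
(\emph{independence}) $B$ vanishes on $\bigotimes_iZ_i$.

Indeed, an element of this space is a $2k$-cycle in $K\times K$ made of products of disjoint faces.
The value of $B$ on it is the intersection number of its image with the diagonal of $M\times M$. The image misses the diagonal.

\smallskip
(\emph{non-triviality}) If $X_1=\{a,b,c\}$, then
\[
B\bigl((e_a+e_b)\otimes(e_a+e_c)\otimes h_2\otimes\dots\otimes h_{k+1}\bigr)=1.
\]

This is the Embedding Lemma \cite[Lemma~1.8]{DS22} applied to $X_1*\dots*X_{k+1}$. That lemma says the following.
Fix a $k$-face of this subcomplex, and take all unordered pairs $\{P,Q\}$ of octahedra (joins of $2$-element subsets of the $X_i$) having only this $k$-face in common. Then the sum of $B(P,Q)$ is $1$.
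We obtain the displayed form from the identity
\[
\sum_{u\ne v\in\{a,b,c\}}e_u\otimes e_v=(e_a+e_b)\otimes(e_a+e_c)+(e_a+e_c)\otimes(e_a+e_b).
\]

\smallskip
Extend the scalars to the field $\F$ of rational functions over $\Z_2$ in variables $t_{i,v}$, $v\in[n_i]$.
Let $T_i$ be the diagonal operator on $\F^{n_i}$ with entries $t_{i,v}$. Put
\[
W_i:=\{x\in V_i: T_ix\in V_i\}\qquad\text{and}\qquad W:=\textstyle\bigotimes_iW_i.
\]
Then $\dim W=2^{k+1}w$.
For $x,y\in W_i$ we have $D_i(x,y):=T_ix\otimes y+x\otimes T_iy\in Z_i$.
Define a bilinear form $G$ on $W$ by
\[
G\bigl(\textstyle\bigotimes_ix_i,\ \bigotimes_iy_i\bigr):=B\Bigl((T_1x_1\otimes y_1)\otimes\textstyle\bigotimes_{i\ge2}D_i(x_i,y_i)\Bigr).
\]
It is a sum of $2^k$ forms, each obtained from $B$ by linear substitutions in the two arguments. So $\rk G\le2^k\rk B$.
Since $B$ is symmetric, for decomposable $x,y$ we have $G(x,y)+G(y,x)=B(\bigotimes_iD_i(x_i,y_i))$. This is zero by independence, so $G$ is symmetric.

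We claim that
\begin{equation}\label{e:anis}
G(x,x)=\sum_\sigma t_{1,\sigma_1}\cdots t_{k+1,\sigma_{k+1}}\,x_\sigma^2\qquad\text{for all }x\in W.
\end{equation}
Both sides are additive and homogeneous of degree $2$, so it suffices to check \eqref{e:anis} on a spanning set.
The space $W_i$ is spanned by the vectors
\[
u_i=(t_b+t_c)e_a+(t_a+t_c)e_b+(t_a+t_b)e_c,\qquad X_i=\{a,b,c\}\subset[n_i],
\]
where the index $i$ of the variables is omitted. Put $\Delta_i:=(t_a+t_b)(t_b+t_c)(t_a+t_c)$. Direct calculation gives
\[
D_i(u_i,u_i)=\Delta_ih_i\qquad\text{and}\qquad\sum_vt_v(u_i)_v^2=\Delta_i .
\]
Consider the form $\omega(y,y'):=B(y\otimes y'\otimes h_2\otimes\dots\otimes h_{k+1})$ on the plane of zero-sum vectors supported on $X_1=\{a,b,c\}$.
By non-triviality, $\omega$ equals $1$ on any two distinct non-zero $\Z_2$-vectors of this plane. Hence $\omega(y,y')=y_by'_c+y_cy'_b$, and so $\omega(T_1u_1,u_1)=\Delta_1$.
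Thus for $x=\bigotimes_iu_i$ both sides of \eqref{e:anis} are $\prod_i\Delta_i$.

Distinct square-free monomials are linearly independent over the subfield of squares in $\F$.
So by \eqref{e:anis} we have $G(x,x)\ne0$ for $x\ne0$. Hence $2^{k+1}w=\rk G\le2^k\rk B$, i.e.\ $\rk B\ge2w$.

Now let $k\notin\{1,2,4,8\}$. The space $H_k(K;\Z_2)$ is spanned by octahedra, and an octahedron $P$ is a $k$-sphere.
By Wu's formula, $B(P,P)$ is the value on $P$ of the $k$-th Stiefel--Whitney class of the spherical fibration induced from the tangent fibration of $M$.
The Thom space of a spherical fibration over $S^k$ has two cells besides the base point.
The operation $Sq^k$ vanishes in such a space by the Hopf invariant one theorem \cite{Ad60}. So $B(P,P)=0$.
Thus $B$ is alternating, its rank is even, and $\rk B\ge2\lceil w\rceil$. \qed

\section{Proofs of Lemmas~\ref{l:real} (Realization) and~\ref{l:four} (Dimension Four)}\label{s:real}

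\begin{proof}[Proof of Lemma~\ref{l:real}]
We use \cite[Theorem~6]{PT19}:
\emph{a $k$-complex embeds into a compact $(k-1)$-connected $2k$-manifold $M$, $k\ge3$, if there are $y_\sigma\in H_k(M;\Z)$ such that the cochain $\sigma\times\tau\mapsto y_\sigma\cdot y_\tau$ on the deleted product represents the integer van Kampen obstruction.}

Here the obstruction is the class of the intersection cochain of any general position map to $\R^{2k}$. It is equal to its own negative.
Cochains are taken modulo the \emph{elementary coboundaries} $\widehat{\delta\rho\otimes e_\tau}$, where $\rho$ is a $(k-1)$-face disjoint from a $k$-face $\tau$, and $e_\tau$ is the indicator of $\tau$.

Place the vertices of $K$ on the moment curve in $\R^{2k}$, part after part, and extend linearly.
Disjoint $k$-faces cross, at one point, exactly when their vertices alternate. This means that $\sigma_i<\tau_i$ for all $i$, or $\sigma_i>\tau_i$ for all $i$.
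All crossings of the first kind have the same sign, because the sign is preserved when the points slide along the curve keeping their order.
So the intersection cochain is $\pm\widehat U$.

The function $\delta\rho$ is, up to sign, the indicator of the set of $k$-faces containing $\rho$.
Hence a negligible matrix is an integer combination of matrices vanishing on disjoint pairs, of matrices $\delta\rho\otimes e_\tau$, and of their transposes.
If $\rho$ meets $\tau$, then $\delta\rho\otimes e_\tau$ also vanishes on disjoint pairs.
So on disjoint pairs $\widehat A-\widehat U$ is a combination of elementary coboundaries. Thus $\widehat A$ represents the obstruction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:four}]
If $w=0$, then $K$ is the suspension of a graph, so it embeds into $S^4$. Let $w>0$.
The product of the three numbers $n_i-2$ is divisible by $8$. So we may renumber the parts to make $h:=(n_1-2)(n_2-2)/4$ an integer.
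By Ringel's theorem, $K_{n_1,n_2}$ embeds into the closed orientable surface $\Sigma$ of genus $h$.

An \emph{$r$-section} of a closed $4$-manifold will mean its decomposition into $r$ balls with disjoint interiors, whose boundaries all contain the same copy of $\Sigma$.
A manifold with an $n_3$-section contains $K$: take the cone over $K_{n_1,n_2}$ in each ball.

The products of hemispheres form a genus $1$ multisection of $S^2\times S^2$ with four balls. The manifold $S^2\times S^2$ also has a genus $2$ trisection with three balls.
The genus is added under connected sum at points of the central surfaces \cite{GK16, IN20}.
So $S^4_h$ has a $4$-section, and for even $h$ the manifold $S^4_{h/2}$ has a $3$-section.

Given an $r$-section of $M$, take $j$ copies of $M$.
Form the connected sum of the first and the second copies along their first balls, of the second and the third along their second balls, of the third and the fourth along their first balls, and so on.
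Each time glue by the identity map. The result has a $(j(r-2)+2)$-section.

If $h$ is even, take $r=3$ and $j=n_3-2$. If $h$ is odd, then $n_3$ is even; take $r=4$ and $j=(n_3-2)/2$.
Since $S^2\times S^2$ has an orientation-reversing homeomorphism, in both cases we get an $n_3$-section of $S^4_w$.
\end{proof}

\section{Reduction of Theorem~\ref{t:low} (Low Rank) to a packing problem}\label{s:low}

\subsection*{One part}
Let $n=2a+2$ or $n=2a+3$. For $j\in[a+1]$ let $R_j$ be the $n\times n$ matrix with
\[
R_j(u,v)=1\quad\text{if }u\le2j\text{ and }v\in\{2j,2j+1\},
\]
and zeros elsewhere. Off the diagonal we have $U_n=R_1+\dots+R_{a+1}$.
For even $n$ the matrix $R_{a+1}$ has constant columns.
For odd $n$ we have $R_{a+1}\approx R_0$, where the only non-zero entry of $R_0$ is $R_0(n,n-1)=-1$.

Put $R^0_j:=R_j$ and $R_j^1:=-R_j^T$. Since $U_n+U_n^T$ is negligible, for both $\epsilon=0$ and $\epsilon=1$ we have
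\begin{equation}\label{e:one}
U_n\approx\sum_{j=1}^aR_j^\epsilon\quad(n\text{ even}),\qquad\qquad U_n\approx\sum_{j=0}^aR^\epsilon_j\quad(n\text{ odd}).
\end{equation}

\subsection*{Cells, markings and patterns}
Number the parts so that $n_i=2a_i+3$ for $i\le d$, and $n_i=2a_i+2$ for $i>d$.

A \textbf{\emph{cell}} is a sequence $c=(c_1,\dots,c_{k+1})$ with $c_i\in[0,a_i]$ for $i\le d$ and $c_i\in[a_i]$ for $i>d$.
Its \emph{type} is $\{i:c_i=0\}\subset[d]$. The number of cells of type $I$ is
\[
N_I:=\prod_{i\in[k+1]-I}a_i .
\]
A \emph{line in direction} $l\in[d]$ is a set of cells obtained by fixing all coordinates but $c_l$.

A \textbf{\emph{marking}} assigns to every cell $c$ a vector $o(c)\in\{0,1\}^d$. Put $o_i(c):=0$ for $i>d$.
The marking is \textbf{\emph{admissible}} if
\[
\sum_cR_c\approx U,\qquad\text{where}\qquad R_c:=R_{c_1}^{o_1(c)}\otimes\dots\otimes R_{c_{k+1}}^{o_{k+1}(c)} .
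\]
By \eqref{e:one} the zero marking is admissible, and the following move preserves admissibility.

\smallskip
(\emph{flip}) If the marking is constant on a line in direction $l$, change $o_l$ on all cells of this line.

\smallskip
A \textbf{\emph{pattern}} is a word of length $d$ in the letters $0,1,*$. We identify it with a face of the cube $\{0,1\}^d$.
Its \emph{type} is the set of positions occupied by $0$ or $1$. The \emph{measure} of a pattern of type $I$ is $2^{-|I|}$.
The \emph{antipode} of a pattern is obtained by exchanging the letters $0$ and $1$.

For a given marking, \emph{the pattern of a cell} $c$ of type $I$ has the letter $o_i(c)$ at each position $i\in I$, and stars elsewhere.
A flip changes the pattern of just one cell, namely the cell of the line with $c_l=0$.
The total measure of the patterns of all cells is
\[
\sum_{I\subset[d]}2^{-|I|}N_I=\prod_{i\le d}\Bigl(a_i+\frac12\Bigr)\prod_{i>d}a_i=w.
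\]
Take the patterns of all cells for some admissible marking, and replace some of them by their antipodes. A multiset obtained in this way is called \textbf{\emph{realizable}}.

\begin{theorem}[Packing]\label{t:pack}
Under the assumptions of Theorem~\ref{t:low}, some realizable multiset splits into $g=\lceil w\rceil$ families, each consisting of pairwise disjoint faces of the cube.
If $g-w\ge1/2$, then the last family can be taken inside a facet of the cube.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:low}]
Take the marking from Theorem~\ref{t:pack} and put $A:=\sum_cR_c$.
We have $R_c=\varphi_c\otimes\psi_c$ for integer functions $\varphi_c,\psi_c$ with the following property:
\begin{itemize}[nosep]
\item if the pattern of $c$ has $0$ at position $i$, then $\varphi_c$ is supported on the faces with $\sigma_i=n_i$, and $\psi_c$ on the faces with $\sigma_i=n_i-1$;
\item if it has $1$ at position $i$, then the same holds with $n_i$ and $n_i-1$ exchanged.
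\end{itemize}
Whenever a pattern is replaced by its antipode, replace $(\varphi_c,\psi_c)$ by $((-1)^k\psi_c,\varphi_c)$. This keeps the property and does not change $\widehat{\varphi_c\otimes\psi_c}$.

Let $\varphi_j$ and $\psi_j$ be the sums of $\varphi_c$ and of $\psi_c$ over the $j$-th family.
Take distinct cells $c,c'$ of one family. Their patterns are disjoint, so at some position $i$ one has $0$ and the other has $1$.
Then all faces in the supports of $\varphi_c$ and $\psi_{c'}$ have the same $i$-th vertex. Hence $\varphi_c\otimes\psi_{c'}$ vanishes on disjoint pairs.
So on disjoint pairs $\sum_j\varphi_j\otimes\psi_j=\sum_c\varphi_c\otimes\psi_c$, which gives the required formula.

If the last family lies in a facet, then all its patterns have the same letter $0$ or $1$ at some position.
So the faces in the support of $\varphi_g$ have a common vertex, and the same holds for $\psi_g$.
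\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pack} for integer $w$]
Here $q:=\prod_{i>d}a_i$ is divisible by $2^d$.
Split the cells into $q$ boxes according to $(c_{d+1},\dots,c_{k+1})$.
By flipping all lines of a box in suitable directions, we can make the marking on this box equal to any prescribed constant.
Use each of the $2^d$ constants for the same number of boxes.
Then all patterns of a given type occur equally often. So they split into tilings of the cube, and the total number of tilings is $w$.
\end{proof}

\section{Proof of Theorem~\ref{t:pack} (Packing) for large parts}\label{s:pack}

Put $a:=\min_ia_i$. The constants in $O(\cdot)$ depend only on $k$. We may assume that $d\ge1$.
We distinguish the \emph{mixed case} $d\le k$ and the \emph{odd case} $d=k+1\ge3$.
The proof is written for both. The mixed case is much simpler and may be read first.

The plan is to describe a large supply of realizable multisets, then some ways of assembling small faces into larger ones, and then to match the two.

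\subsection*{The supply of patterns}

The \emph{first run} of a non-empty type $I$ is the largest interval in $I$ containing $\min I$.
The \textbf{\emph{core}} $J(I)$ is defined as follows:
\begin{itemize}[nosep]
\item in the mixed case, and also for $I=\emptyset$, it is empty;
\item in the odd case it is the first run if that has odd length, and the first run without its least element otherwise.
\end{itemize}
A pattern is \textbf{\emph{good}} if it is constant on the core of its type. Let $\gamma_I$ be the number of good patterns of type $I$.

In the odd case, for even $l$ let $E_l$ be the pattern of type $[2,d]$ that has $1$ at position $l$ and $0$ at its other positions. We call $E_l$ \emph{extra} if it is not good.
In the mixed case there are no extra patterns.
A type is \emph{ordinary} unless we are in the odd case and the type is $[d]$. For an ordinary type $N_I\ge a$.

\begin{lemma}[Supply]\label{l:supply}
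There is $\varepsilon=\varepsilon(k)>0$ such that the following holds for large $a$.
Let $\cM$ be a multiset having exactly $N_I$ patterns of each type $I$. Suppose that
\begin{itemize}[nosep]
\item all its patterns are good, apart from at most $d$ extra ones;
\item every good pattern of an ordinary type $I$ has multiplicity within $\varepsilon N_I$ of $N_I/\gamma_I$.
\end{itemize}
Then $\cM$ is realizable.
\end{lemma}

\begin{proof}
\emph{Boxes.} The types with a given core $J$ are exactly the sets $I$ with $J\subset I\subset J\cup F$, where
\begin{itemize}[nosep]
\item $F=[d]$ in the mixed case;
\item $F=\emptyset$ in the odd case for $J=\emptyset$;
\item $F=(\{i-1\}\cup[j+2,d])\cap[d]$ in the odd case for $J=[i,j]$.
\end{itemize}
Split the cells whose types have core $J$ into \emph{boxes}, according to their coordinates outside $J\cup F$.
All these boxes have the same number of cells of each type.
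A line in a direction $l\in F$ that meets such a box is contained in it.

There are at least $a$ boxes for each core, with one exception.
In the odd case, the core $[1,d]$ (for odd $d$) or $[2,d]$ (for even $d$) has $J\cup F=[k+1]$, and so has a single box. Call this box \emph{reserved}.
In the odd case also call \emph{reserved} every box with $1\notin J\cup F$ and $c_1\le d$.
The latter boxes form a fraction at most $d/a$ of the boxes of each core.
We start from the zero marking.

\emph{Extra patterns.} Let $E_l$ be the $r$-th extra pattern of $\cM$, $r\le d$.
Flip the line in direction $l$ through the cell $(r,0,\dots,0)$. This cell gets the pattern $E_l$, and no other pattern changes.
These lines are pairwise disjoint. They lie in reserved boxes, since their cells have $c_1=r$ and types $[2,d]$ or $[2,d]-\{l\}$, and
\begin{itemize}[nosep]
\item the core of $[2,d]$ is $[2,d]$ for even $d$, and $[3,d]$ for odd $d$;
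\item the core of $[2,d]-\{l\}$ has least element at least $3$, because $l$ is even.
\end{itemize}
We make no other flips in reserved boxes.

\emph{Other boxes.} For each core with $F\ne\emptyset$, distribute the pairs $(u,l)\in\{0,1\}^F\times F$ among the non-reserved boxes as evenly as possible.
In a box with the pair $(u,l)$, use flips to make the marking equal to $u$ on $F$ and to zero outside $F$.
After that, the lines of this box in direction $l$ can be flipped independently.
So each cell of the box with $c_l=0$ is \emph{switchable at $l$}: we can change the $l$-th letter of its pattern and change no other pattern.

Fix a type $I$, and put $J:=J(I)$ and $Y:=I-J$. Disregard the extra patterns and the cells chosen for them.
All cells of type $I$ now have zeros on $J$.
Replace by its antipode every pattern in $\cM$ of type $I$ that has ones on $J$. If $Y=\emptyset$ or $I$ is not ordinary, nothing more is needed, because there is only one resulting pattern.
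(For the non-ordinary type $[d]$ and even $d$, the single pattern may be $10\cdots0$ instead of $0\cdots0$. Below we use the lemma only with $0\cdots0$, and we assume this from now on.)

Otherwise, for every word $y\in\{0,1\}^Y$:
\begin{itemize}[nosep]
\item the required number of patterns with the word $y$ is within $2\varepsilon N_I$ of $2^{-|Y|}N_I$;
\item the current number of cells with the word $y$ is $2^{-|Y|}N_I+O(N_I/a)$;
\item for each $l\in Y$, at least $\kappa N_I$ of these cells are switchable at $l$, where $\kappa=\kappa(k)>0$.
\end{itemize}
The required and the current distributions have the same total.
So their difference is a sum of $O(\varepsilon+1/a)N_I$ transfers of one unit, each along a simple path in the graph of the cube $\{0,1\}^Y$.
For each step of each path, from a word $y$ in a direction $l$, switch a new cell that has the word $y$ and is switchable at $l$.
For small $\varepsilon$ and large $a$ there are enough such cells. Switches for different types do not interfere.
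\end{proof}

Thus Lemma~\ref{l:supply} is used, and has been proved, with the proviso that \emph{in the odd case the pattern of type $[d]$ in $\cM$ is $0\cdots0$.}

\subsection*{Merges}

A \textbf{\emph{merge of type}} $I$ is a tiling of a face of the cube (the \emph{output}) by faces (the \emph{inputs}) such that exactly two inputs have type $I$, while the other inputs and the output have types properly contained in $I$.
The \emph{difference} of the merge is the set $D\subset I$ of positions where the two inputs of type $I$ differ.

\begin{lemma}[Difference]\label{l:diff}
For $l\in I$, the number of faces of type $I-\{l\}$ among the inputs and the output is odd if and only if $l\in D$.
\end{lemma}

\begin{proof}
Project to $\{0,1\}^I$ and count modulo $2$ the points whose $l$-th coordinate is $0$.
A face of positive dimension contains an odd number of such points exactly when it is an edge in direction $l$.
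The two inputs of type $I$ are points, and together they contribute $1$ exactly when $l\in D$.
\end{proof}

We need a particular tiling $\cT_s$ of $\{0,1\}^s$. It consists of the point $1\cdots1$ and of the patterns
\[
T_{ij}:=*\cdots*\,1\,\underbrace{0\cdots0}_{[i,j]}\,*\,1\cdots1
\]
for all intervals $[i,j]\subset[s]$ of odd length. Letters that would fall outside $[s]$ are omitted.
This is a tiling because a point lies in $T_{ij}$ if and only if its last run of zeros is $[i,j]$ or $[i,j+1]$.
Exactly two tiles are points: $1\cdots1$, and either $0\cdots0$ (for odd $s$) or $10\cdots0$ (for even $s$).

We use the following merges.

\smallskip
(A) For $l\in I-J(I)$, the inputs are two good patterns of type $I$ that differ only at $l$. The difference is $\{l\}$.
The output is good, since removing $l$ from $I$ does not change the core.

(B) In the odd case, for $I\ne\emptyset$, write the tiles of $\cT_s$ on the first run of $I$, where $s$ is the length of this run.
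Write zeros on the rest of $I$ and stars outside $I$. The difference is $J(I)$.
The output consists of stars and zeros, so it is good.
The first run of each input is either constant, or consists of a $1$ followed by an odd number of zeros. So the inputs are good.

(C) In the odd case, for $I=[2,d]$ and even $l$, the inputs are $*0\cdots0$ and $E_l$. The difference is $\{l\}$, and the output is good.

\smallskip
Let $\cD(I)$ be the set of differences of the merges (A), (B), (C) of type $I$. All these differences have odd size.

\begin{lemma}[Parity]\label{l:par}
Let $2\le s\le d$, and let $s<d$ in the odd case. Let $\lambda$ be a $\Z_2$-valued function on the $(s-1)$-subsets of $[d]$.
Suppose that for every $s$-set $I$ the sum $\sum_{l\in D}\lambda(I-\{l\})$ does not depend on $D\in\cD(I)$. Then $\lambda$ is constant.
\end{lemma}

\begin{proof}
\emph{The mixed case.} Here $\cD(I)$ contains all one-element subsets of $I$.
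So $\lambda$ takes equal values on any two sets that differ by exchanging one element. Hence $\lambda$ is constant.

\emph{The odd case, $s\le d-2$.}
If $1\in I$ and $2\notin I$, then again $\cD(I)$ contains all one-element subsets of $I$.
Such $s$-sets are connected to each other through common $(s-1)$-subsets, and they cover all $(s-1)$-sets not containing $2$.
So $\lambda$ is constant on the latter sets. Since all differences have odd size, we may subtract this constant and assume that it is $0$.

Now let an $(s-1)$-set $I'$ contain $2$. Its first run is $[i,j]$ with $i\in\{1,2\}$.
We prove that $\lambda(I')=0$ by induction on $j$, treating $i=2$ before $i=1$ for each $j$.
The set $I'$ omits at least three elements of $[d]$, so it omits some $l\ge j+2$.
The set $I:=I'\cup\{l\}$ has the same first run as $I'$. Comparing (A) with (B), we get
\[
\lambda(I')=\sum_{x\in J(I)}\lambda(I-\{x\}).
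\]
Each summand is zero, because
\begin{itemize}[nosep]
\item for $x=2$ the set $I-\{x\}$ does not contain $2$;
\item for $x>2$ its first run is $[i,x-1]$;
\item for $x=1$ its first run is $[2,j]$, while $i=1$.
\end{itemize}

\emph{The odd case, $s=d-1$.}
For $x<y$ write $\lambda(x,y)$ for the value of $\lambda$ on $[d]-\{x,y\}$. Let $\lambda_x$ be the common value of the sums for $I=[d]-\{x\}$. Then
\begin{itemize}[nosep]
\item $\lambda(x,y)=\lambda_x$ for $2\le x<y$, by (A);
\item $\lambda(1,y)=\lambda_y$ for odd $y$, by (A);
\item $\lambda(1,y)=\lambda_1$ for even $y$, by (C).
\end{itemize}
Now (B) gives $\lambda_x=\lambda_1+\dots+\lambda_{x-1}$ for even $x$, and $\lambda_x=\lambda_2+\dots+\lambda_{x-1}$ for odd $x\ge3$.
Each of these sums has an odd number of terms. So by induction all $\lambda_x$ are equal to $\lambda_1$, and $\lambda$ is constant.
\end{proof}

\subsection*{Construction of the packing}

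For each non-empty ordinary type $I$ we fix \emph{standard} merges.
If $I\ne J(I)$, these are the merges (A) for one fixed $l\in I-J(I)$. If $I=J(I)$, it is the merge (B).
In both cases the standard merges have the same difference $D_0(I)$, and their inputs of type $I$ split the good patterns of type $I$ into pairs.

We choose a multiset of merges and some patterns called \emph{holes}, in steps $s=d,d-1,\dots,1$.
At step $s$ we choose the merges of all types of size $s$, and at most one hole, whose type has size $s$. For a type $I$ put
\[
L_I:=N_I+\#\{\text{outputs of type }I\}-\#\{\text{inputs of type }I\},
\]
where only merges of types properly containing $I$ are counted. This number is known before step $|I|$. We ensure that
\begin{equation}\label{e:inv}
\text{at most one of the numbers $L_I$, $|I|=s$, is odd.}
\end{equation}
For $s=d$ this is trivial.

\smallskip
\emph{Step $d$ in the odd case.}
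Renumber the parts beforehand so that $a_1,\dots,a_p$ are odd and the other $a_i$ are even. Take an odd $r\in[d]$ with $|r-p|\le1$.
Write the tiles of $\cT_r$ on $[r]$ and zeros on $[r+1,d]$.
Cut every tile that begins with two stars into two halves, according to the first coordinate.
We get a merge of type $[d]$ with difference $[r]$ and with a good output. We choose this one merge.

Its inputs of type $[d]$ are $0\cdots0$ and $1^r0^{d-r}$. The latter is declared to be a hole.
Every other input is good or equals $E_2$, because
\begin{itemize}[nosep]
\item the halves have first run $\{1\}$;
\item an uncut tile coming from $T_{ij}$ with $j<r$ is good as in (B);
\item for $j=r$ the number $i$ is odd; then $i=1$ gives $0\cdots0$, $i=3$ gives $E_2$, and the tiles with $i\ge5$ have been cut.
\end{itemize}
By Lemma~\ref{l:diff}, the number $L_{[d]-\{x\}}$ has the parity of $a_x+1$ for $x\le r$, and of $a_x$ for $x>r$. So \eqref{e:inv} holds for $s=d-1$.

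\smallskip
\emph{Every other step $s$.}
If $L_I$ is odd for some $I$ of size $s$, declare the pattern of type $I$ without ones to be a hole.
For each $I$ of size $s$ choose $\lceil L_I/2\rceil$ merges of type $I$, as described below.

There are enough merges to work with. Indeed, by downward induction there are $O(N_{I''})$ merges of each type $I''\supsetneq I$. Each has $O(1)$ inputs, and $N_{I''}\le N_I/a$. Hence
\begin{equation}\label{e:few}
\text{merges of larger types have $O(N_I/a)$ inputs and outputs of type $I$,}
\end{equation}
and so $L_I=N_I+O(N_I/a)$.

First let all the merges of this step be standard. If $s\ge2$, consider the vector of parities of the numbers $L_{I'}$, $|I'|=s-1$.
Replace one standard merge of type $I$ by a merge (A), (B) or (C) with difference $D$.
By Lemma~\ref{l:diff}, this changes the vector exactly at the sets $I-\{l\}$, where $l$ runs over the symmetric difference of $D$ and $D_0(I)$.
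By Lemma~\ref{l:par}, only constant functions are orthogonal to all these changes. So the changes span all vectors of even weight.
Hence we can achieve \eqref{e:inv} for $s-1$ by $O(1)$ replacements, using each pair $(I,D)$ at most once.

Finally, distribute the remaining standard merges of each type $I$ as evenly as possible among the $\gamma_I/2$ pairs of good patterns. This does not affect the parities.

\smallskip
\emph{Conclusion.}
Define $\cM$ to consist of $N_\emptyset$ copies of the whole cube, and of every other pattern $P$ taken with multiplicity
\begin{equation}\label{e:bal}
\#\{\text{inputs equal to }P\}-\#\{\text{outputs equal to }P\}-\#\{\text{holes equal to }P\}.
\end{equation}
Then $\cM$ satisfies the assumptions of Lemma~\ref{l:supply}:
\begin{itemize}[nosep]
\item in the odd case its only pattern of type $[d]$ is $0\cdots0$;
\item the multiplicities of the patterns of type $I$ sum to $N_I$, by the definition of $L_I$;
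\item a good pattern of an ordinary type $I$ has multiplicity $N_I/\gamma_I+O(N_I/a)$, by \eqref{e:few} and the even distribution; in particular, this number is positive;
\item all outputs and all holes of ordinary types are good, and the only other patterns of ordinary types are at most $d/2+1\le d$ extra inputs.
\end{itemize}
So $\cM$ is realizable.

Take $\cM$ together with the holes. Perform all the chosen merges in order of increasing measure of the output, each time replacing the inputs by the output.
Every merge that produces $P$ precedes every merge that uses $P$. So by \eqref{e:bal} the inputs are always available, and at the end only copies of the whole cube remain.

Thus $\cM$ together with the holes splits into some number $g'$ of tilings of the cube, and $g'-w$ is the total measure of the holes.
There is at most one hole of each measure $2^{-s}$, $s\in[d]$. So $0\le g'-w<1$, i.e.\ $g'=\lceil w\rceil$.
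Deleting the holes gives the required families.

If $g'-w\ge1/2$, then one of the holes is a facet. The family that contained it lies in the opposite facet. \qed

\end{document}
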